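\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\field}{\mathbf k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
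\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\def\p#1{{\bP^{#1}}}

\title[Ulrich and instanton sheaves on complete intersections]{Ulrich and instanton sheaves on complete intersections in abelian varieties\\ and in toric bundles over them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herzog, Ulrich and Backelin proved that complete intersections in a projective space carry Ulrich sheaves. In characteristic zero, we prove the same for every integral complete intersection in an abelian variety, or in a toric bundle over an abelian variety, and for every ample and globally generated line bundle on the ambient variety. The equations need not be general, and their classes are arbitrary. In particular, these varieties carry instanton sheaves of both defects. In an arbitrary Cohen--Macaulay ambient variety, general complete intersections carry Ulrich sheaves for a multiple of the polarization which does not depend on their degrees.
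\end{abstract}

\maketitle

\section{Introduction}
Let $Y$ be a projective variety of dimension $n\ge1$ over an algebraically closed field $\field$, and let $\cO_Y(h)$ be an ample and globally generated line bundle. A non--zero coherent sheaf $\cE$ on $Y$ is an {\sl Ulrich sheaf (with respect to $\cO_Y(h)$)} if
$$
H^j\big(\cE(-ih)\big)=0\qquad\text{for all $j$ and $1\le i\le n$.}
$$
Equivalently, $\pi_*\cE$ is trivial for a finite morphism $\pi\colon Y\to\p n$ with $\pi^*\cO_{\p n}(1)\cong\cO_Y(h)$. Eisenbud, Schreyer and Weyman asked in \cite{E--S--W} whether such a sheaf always exists. With this question in mind, Antonelli and Casnati introduced in \cite{A--C} the larger class of {\sl $h$--instanton sheaves}. They are the sheaves whose direct image under $\pi$ is an instanton sheaf on $\p n$. Each has a defect $\delta\in\{\,0,1\,\}$ and a quantum number $k\ge0$, and it is Ulrich exactly when $\delta=k=0$ (see \cite[Theorem 1.4 and Corollary 4.4]{A--C}).

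Over the complex numbers the answer is now known to be negative. Anghel found smooth surfaces without Ulrich bundles in \cite{An1}, and Lopez gave examples of each dimension $n\ge2$ in \cite{Lo}. Genc and Lopez showed in \cite{G--L} that weakly Ulrich bundles, and ordinary instanton bundles with bounded quantum number, can be missing as well. Thus the problem is to understand which polarized varieties carry these sheaves.

Most positive results concern varieties of low dimension: e.g. see \cite{Bea} for abelian surfaces and \cite{B--M} for some toric $3$--folds. Others require the polarization to be large: see \cite{C--H} for surfaces. In positive characteristic the Frobenius morphism removes the latter requirement: see \cite{Pi} for surfaces. In characteristic zero the classical result which is free from both restrictions is the theorem of Herzog, Ulrich and Backelin \cite{H--U--B}: complete intersections in $\p N$ carry Ulrich sheaves, whatever their dimension and their degrees. Its proof uses in an essential way that the classes of the equations are multiples of $h$.

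We extend this theorem to a much larger family of ambient varieties, with equations of arbitrary classes.

\begin{definition}
\label{dBundle}
Let $A$ be an abelian variety and $T$ a normal projective toric variety with torus $G$. A {\sl toric bundle over $A$} is the bundle $X\to A$ with fibre $T$ associated to a principal $G$--bundle on $A$. Either $A$ or $T$ may be a point.
\end{definition}

A {\sl complete intersection} in a variety $X$ is a closed subscheme of pure codimension $c\ge0$ which is the zero scheme of $c$ sections of line bundles on $X$. No positivity is required of these line bundles. Our main result is the following.

\begin{theorem}
\label{tMain}
Assume that the characteristic of $\field$ is $0$. Let $X$ be an abelian variety, or more generally a toric bundle over an abelian variety, and let $\cO_X(h)$ be an ample line bundle.

If $Y\subseteq X$ is an integral complete intersection of dimension $n\ge1$ and $\cO_Y(h)$ is globally generated, then $Y$ carries an Ulrich sheaf with respect to $\cO_Y(h)$. This sheaf is a vector bundle if $Y$ is smooth.
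\end{theorem}

To the best of our knowledge the statement is new already for divisors in abelian varieties. It is not of asymptotic nature: for fixed $X$ and $h$, the canonical class of $Y$ can be arbitrarily large compared with $h$.

We now outline the paper. Section \ref{sPrel} contains the notation and three lemmas. In Section \ref{sMultiplication} we prove an expansion property of the multiplication maps on the cohomology of a finite cover of $(\p1)^n$. In Section \ref{sMorphism} we deduce that, for $m\gg0$, a general morphism between suitable sums of line bundles has a cone with the vanishings of an Ulrich sheaf for $mh$. The point of this description is that a morphism between sums of line bundles satisfies no equations, so that it can be carried along any deformation.

In Section \ref{sDeformation} we carry it along deformations of a multiple structure on a complete intersection. A first outcome holds in any Cohen--Macaulay ambient variety.

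\begin{theorem}
\label{tGeneral}
Assume that the characteristic of $\field$ is $0$. Let $X$ be a Cohen--Macaulay projective variety with an ample and globally generated line bundle $\cO_X(h)$. Let $\cL_1,\dots,\cL_c$, where $0\le c<\dim(X)$, be very ample line bundles whose section rings are generated in degree $1$.

There is an integer $m_0$ with the following property. For all $m\ge m_0$ and all $q_1,\dots,q_c\ge1$, the complete intersection of general divisors in $\vert\cL_1^{q_1}\vert,\dots,\vert\cL_c^{q_c}\vert$ carries an Ulrich sheaf with respect to the restriction of $\cO_X(mh)$.
\end{theorem}

In Section \ref{sAbelian} we prove Theorem \ref{tMain}. When $X$ is abelian the idea is the following. We pull $Y$ back by the multiplication by a high power $q$ of a prime $p$. The polarization becomes divisible by $q$, and the equations of $Y$ become $q$--th powers modulo $p$. Thus the pull--back of $Y$ is a $p$--adic deformation of a multiple structure on the pull--back of $Y$ by the Verschiebung. The latter is as good as $Y$ for our purposes, because the direct image of the structure sheaf under the Verschiebung is unipotent.

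In Section \ref{sInstanton} we give examples and we return to instanton sheaves.

\begin{corollary}
\label{cInstanton}
Let $Y$ and $h$ be as in Theorem \ref{tMain}, with $n\ge2$.

There is a positive integer $r$ such that, for each $\delta\in\{\,0,1\,\}$ and each multiple $k\ge0$ of $r$, the variety $Y$ carries an $h$--instanton sheaf with defect $\delta$ and quantum number $k$. It can be taken locally free if $Y$ is smooth.
\end{corollary}

Several ingredients come from earlier work. The matrices in Lemma \ref{lClifford} are those of the theory of generalized Clifford algebras used in \cite{B--H,H--U--B}. The line bundles on $(\p1)^n$ from which we start go back to Eisenbud and Schreyer \cite{E--S}. They were pulled back to arbitrary varieties and combined with the Frobenius morphism by Ma \cite{Ma}, by Iyengar, Ma and Walker \cite{I--M--W} and by Pine \cite{Pi}, who obtained lim Ulrich sequences and weakly Ulrich bundles in positive characteristic. The passage from multiplication maps to determinantal semi--invariants is in the spirit of \cite{AC--K}.

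\section{Notation and first results}
\label{sPrel}
A {\sl variety} is an integral projective scheme over an algebraically closed field. The results of Sections \ref{sPrel}, \ref{sMultiplication} and \ref{sMorphism} hold in every characteristic.

We set $P:=(\p1)^n$, with affine coordinates $t_1,\dots,t_n$, and we write $\cO_P(b)$ for the line bundle of multidegree $b\in\bZ^n$. An integer $w$ in place of a multidegree stands for $(w,\dots,w)$. We identify $\p n$ with the space of binary forms of degree $n$, and we denote by $\sigma\colon P\to\p n$ the morphism sending $(t_1,\dots,t_n)$ to the form with these roots. It is finite, flat, defined over $\bZ$, and $\sigma^*\cO_{\p n}(1)\cong\cO_P(1)$. Each line
$$
\ell_i:=\{\ t_j=0\text{ for all }j\ne i\ \}\subseteq P
$$
is mapped by $\sigma$ isomorphically onto one and the same coordinate line $L\subseteq\p n$.

For a finite morphism $\pi\colon Y\to\p n$ we set $Z:=Y\times_{\p n}P$, and we denote by $\cO_Z(b)$ the pull--back of $\cO_P(b)$.

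Every integral curve carries Ulrich sheaves: it suffices to twist by $h$ the direct image of a line bundle without cohomology on the normalization. Hence we assume $n\ge2$ from now on. An Ulrich sheaf is maximal Cohen--Macaulay, so it is locally free on a smooth variety.

\begin{lemma}
\label{lComplex}
Let $\pi\colon Y\to\p n$ be a finite morphism over a field $K$, and $\cO_Y(h):=\pi^*\cO_{\p n}(1)$.

If there is a non--zero $\cC\in D^b(Y)$ with $R\Gamma\big(\cC(-ih)\big)=0$ for $1\le i\le n$, then there is a non--zero coherent sheaf $\cE$ on $Y$ such that $\pi_*\cE$ is trivial.
\end{lemma}
\begin{proof}
The cone of $R\Gamma(\cC)\otimes\cO_{\p n}\to\pi_*\cC$ has no cohomology in the twists $0,-1,\dots,-n$, hence it vanishes by the Beilinson theorem. Since $\pi_*$ is exact, we can take for $\cE$ any non--zero cohomology sheaf of $\cC$.
\end{proof}

\begin{lemma}
\label{lKing}
Let $Q_l\otimes W_0\to W_l$, $1\le l\le n$, be linear maps of finite dimensional vector spaces over an algebraically closed field. Let $\lambda_l$ be positive rational numbers such that
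$$
\dim W_0=\sum_l\lambda_l\dim W_l,\qquad \dim\Sigma\le\sum_l\lambda_l\dim(Q_l\Sigma)
$$
for each subspace $\Sigma\subseteq W_0$.

Then, for each sufficiently divisible $N$, there is an isomorphism $W_0^{\oplus N}\to\bigoplus_lW_l^{\oplus N\lambda_l}$ whose $l$--th block is a matrix with entries in $Q_l$.
\end{lemma}
\begin{proof}
We have a representation of the quiver with a source $0$, sinks $1,\dots,n$, and a basis of $Q_l$ as the set of arrows from $0$ to $l$. The hypotheses say that it is semistable for the weight $(-1,\lambda_1,\dots,\lambda_n)$. By \cite[Proposition 3.1]{Ki}, some semi--invariant whose weight is $N$ times this one, with $N>0$, does not vanish on it. In every characteristic such semi--invariants are spanned by the determinants of maps as in the statement (see \cite{D--W,D--Z}). Direct sums take care of the multiples of $N$.
\end{proof}

Let $R$ be a local ring with maximal ideal $\fm$, and let $\cL$ be a line bundle on an $R$--scheme. A bar denotes the reduction modulo $\fm$. If $g\in H^0(\cL)$, we say that $F\in H^0(\cL^q)$ is {\sl close to $g^q$} if
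\begin{equation}
\label{Close}
F=g^q+\sum_{a=1}^Mg_{a,1}\cdots g_{a,q},\qquad g_{a,j}\in H^0(\cL),\quad g_{a,q}\in\fm H^0(\cL).
\end{equation}

\begin{lemma}
\label{lClifford}
Assume that $R$ is a domain containing a primitive $q$--th root of unity $\zeta$.

If $F$ is close to $g^q$, there is a square matrix $\alpha$ with entries in $H^0(\cL)$ such that $\alpha^q=F\cdot\mathrm{Id}$, and $\overline\alpha$ is triangular with non--zero scalar multiples of $\overline g$ on the diagonal.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_q$ be the standard basis of $R^q$ and $v_{q+1}:=v_1$. Define $\Delta v_j:=\zeta^jv_j$ and $\beta_av_j:=g_{a,j}v_{j+1}$. Then $\Delta\beta_a=\zeta\beta_a\Delta$, $\beta_a^q=g_{a,1}\cdots g_{a,q}\cdot\mathrm{Id}$, and $\overline\beta_a$ is strictly lower triangular. Set
$$
\alpha_0:=(g),\qquad\alpha_a:=\alpha_{a-1}\otimes\Delta+\mathrm{Id}\otimes\beta_a.
$$
The two summands commute up to $\zeta$, hence the $q$--th power of their sum is the sum of their $q$--th powers. By induction $\alpha:=\alpha_M$ has the required properties.
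\end{proof}

\section{Multiplication maps on finite covers of a product of lines}
\label{sMultiplication}
In this section the base field is algebraically closed. For $b\in\bZ^n$ let $\nu(b)$ be the number of negative entries of $b$. For a vector bundle $\cG$ on $P$ we set
$$
W_\cG(b):=H^{\nu(b)}\big(\cG(b)\big).
$$

\begin{lemma}
\label{lConcentration}
If all the $\vert b_j\vert$ are large enough, depending only on $\cG$, then $H^k\big(\cG(b)\big)=0$ for $k\ne\nu(b)$.
\end{lemma}
\begin{proof}
For line bundles this follows from the K\"unneth formula. The first $n+1$ steps of a left resolution of $\cG$ by sums of line bundles then give the vanishing for $k>\nu(b)$. The vanishing for $k<\nu(b)$ follows by Serre duality.
\end{proof}

For an integer $b\ge0$ let $I(b):=\{0,\dots,b\}$, and for $b\le-2$ let $I(b):=\{b+1,\dots,-1\}$. For $b\in\bZ^n$ let $I(b):=\prod_jI(b_j)$. The Laurent monomials $t^a$ with $a\in I(b)$ form a basis of $W_{\cO}(b)$.

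Let $e\in\bZ^n$ have positive entries, and assume that for each $j$ the integers $b_j$ and $b_j+e_j$ are both $\ge0$ or both $\le-2$. The multiplication $H^0\big(\cO_P(e)\big)\otimes W_\cO(b)\to W_\cO(b+e)$ is the product of Laurent polynomials, followed by the deletion of the monomials outside $I(b+e)$. We say that $a\in I(b)$ and $a'\in I(b+e)$ are {\sl adjacent} if $0\le a'_j-a_j\le e_j$ for all $j$. The {\sl density} of a subset of one of these two boxes is the ratio of its cardinality to that of the box.

\begin{lemma}
\label{lBox}
Let $\gamma>0$ satisfy $e_j\ge n\gamma\max\{\ \vert I(b_j)\vert,\vert I(b_j+e_j)\vert\ \}$ for all $j$. Then the following assertions hold.
\begin{enumerate}
\item If a subset $\Omega$ of one of the two boxes has density $x$, then the set of points of the other box adjacent to some point of $\Omega$ has density at least $x+\gamma x(1-x)$. The same holds for boxes with fewer than $n$ factors.
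\item If $\Sigma\subseteq W_\cO(b)^{\oplus N}$ is a subspace with $\dim\Sigma\le\vert I(b)\vert/2$, then
$$
\frac{\dim\big(H^0\big(\cO_P(e)\big)\Sigma\big)}{\vert I(b+e)\vert}\ge\left(1+\frac\gamma2\right)\frac{\dim\Sigma}{\vert I(b)\vert}.
$$
With the two boxes interchanged, the same holds for subspaces of the dual of $W_\cO(b+e)^{\oplus N}$ and the transposed multiplication.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider first a single factor, and let $y$ be the density of the adjacent set. We can assume $\Omega\ne\emptyset$. If $\Omega$ lies in the shorter interval, then it has at least $\vert\Omega\vert+e$ adjacent points, hence $y\ge x+n\gamma(1-x)$. If $\Omega$ lies in the longer interval and $y<1$, we apply this inequality to the set of points which are not adjacent to $\Omega$. We get $1-x\ge1-y+n\gamma y$, hence $y\ge x+n\gamma x$. Since $n\gamma\le1$, in all cases $y\ge x+n\gamma x(1-x)$.

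In general the adjacent set is obtained by treating one coordinate at a time, in any order, and no step lowers the density. Let $v_j$ be the average of $\xi(1-\xi)$, where $\xi$ runs over the densities of $\Omega$ in the lines with direction $j$. Starting with the $j$--th coordinate we get $y\ge x+n\gamma v_j$. The Efron--Stein inequality, applied to the characteristic function of $\Omega$, gives $\sum_jv_j\ge x(1-x)$. Assertion (1) follows.

Order the monomial basis of $W_\cO(b)^{\oplus N}$ first by summand and then lexicographically. The initial monomials of the elements of $\Sigma$ form sets $\Omega_1,\dots,\Omega_N\subseteq I(b)$, each of density at most $1/2$, with $\sum_k\vert\Omega_k\vert=\dim\Sigma$. Multiplication by a monomial preserves the order of the terms which are not deleted. Hence each point adjacent to $\Omega_k$ gives an initial monomial of $H^0\big(\cO_P(e)\big)\Sigma$ in the $k$--th summand, and we conclude by assertion (1). For the transposed multiplication we argue in the same way with the dual bases.
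\end{proof}

Let now $\pi\colon Y\to\p n$ be finite and flat of degree $d$, and assume that the curve $C:=\pi^{-1}(L)$ is integral. The direct image of $\cO_Z$ on $P$ is the vector bundle $\cV:=\sigma^*\pi_*\cO_Y$, and the preimage of each $\ell_i$ in $Z$ is isomorphic to $C$. We write $W(b):=W_\cV(b)$ and $\chi:=\chi(\cO_C)\le1$. Given integers $s$ and $m$, we define $b^{(i)}\in\bZ^n$ by
$$
b^{(i)}_j:=s+(j-i)m,\qquad 0\le i\le n.
$$

\begin{proposition}
\label{pExpansion}
Let $0<\varepsilon<1/2$. For each large enough $s$ there is $m_1$ with the following property.

Let $m\ge m_1$, $1\le i\le n$, $b:=b^{(i)}$, and let $e\in\bZ^n$ satisfy $\varepsilon m\le e_j\le m/2$ for all $j$. Then each subspace $\Sigma\subseteq W(b)$ satisfies
$$
\frac{\dim\big(H^0\big(\cO_Z(e)\big)\Sigma\big)}{\dim W(b+e)}\ge\frac{\dim\Sigma}{\dim W(b)}.
$$
\end{proposition}
\begin{proof}
Let $\Sigma^+:=H^0\big(\cO_Z(e)\big)\Sigma$. We denote by $y$ the left--hand side and by $x$ the right--hand side of the inequality.

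Choose $w\ge0$ and $N$ such that $\cV$ is a quotient of $\cO_P(-w)^{\oplus N}$ and a subbundle of $\cG:=\cO_P(w)^{\oplus N}$. Set $\gamma:=\varepsilon/(2n^2)$. We take $s\ge w$ so large that $h^1\big(\cO_C(s)\big)=0$, that
\begin{equation}
\label{ChoiceS}
\left(1+\frac\gamma2\right)\frac{ds+\chi}{d(s+w+1)}>1,\qquad\left(1+\frac\gamma2\right)\frac{d(s-w+1)}{ds+\chi}>1,
\end{equation}
and that Lemma \ref{lConcentration} applies to $\cV$, to $\cG/\cV$ and to the kernel of $\cO_P(-w)^{\oplus N}\to\cV$ whenever all the entries of the twist have absolute value at least $s$. For $m\gg0$ we then have a surjection and an injection
\begin{equation}
\label{Sandwich}
W_\cO(b-w)^{\oplus N}\twoheadrightarrow W(b)\hookrightarrow W_\cO(b+w)^{\oplus N},
\end{equation}
and likewise for $b+e$. They commute with the multiplication by $H^0\big(\cO_P(e)\big)$.

In what follows $m\to\infty$, and all the estimates are uniform in $e$ and $\Sigma$. Lemma \ref{lBox} applies with the above $\gamma$, also after changing $b$ and $e$ by bounded amounts. The polynomial $\chi(\cV(b))$ has degree at most one in each variable. Its top coefficient is $d$ and, when $b_i=s$, the coefficient of $\prod_{j\ne i}b_j$ is $\chi(\cO_C(s))$. Therefore
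\begin{equation}
\label{Dimensions}
\dim W(b)\sim(ds+\chi)\prod_{j\ne i}\vert b_j\vert,\qquad\dim W(b+e)\sim d\prod_j\vert b_j+e_j\vert.
\end{equation}

{\it Step 1: if $x\le1/(3d)$, then $y\ge x$.} In this case $\dim\Sigma\le\vert I(b+w)\vert/2$. By the injection in \eqref{Sandwich} and Lemma \ref{lBox} (2), we have
$$
y\ge\left(1+\frac\gamma2\right)\frac{ds+\chi}{d(s+w+1)}\,(1+o(1))\,x,
$$
and we conclude by \eqref{ChoiceS}.

{\it Step 2: if $1-y\le1/(3d)$, then $y\ge x$.} The annihilator of $\Sigma^+$ in $W(b+e)^\vee$ has dimension at most $\vert I(b+e-w)\vert/2$. The transposed multiplication sends it into the annihilator of $\Sigma$. By the dual of the surjection in \eqref{Sandwich} and Lemma \ref{lBox} (2), we have
$$
1-x\ge\left(1+\frac\gamma2\right)\frac{d(s-w+1)}{ds+\chi}\,(1+o(1))\,(1-y),
$$
and we conclude again by \eqref{ChoiceS}.

{\it Step 3: in all cases $y\ge x+\gamma x(1-x)-o(1)$.} This is the step which uses the ring structure of $\cV$ and the integrality of $C$.

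Write $I'(b):=\prod_{j\ne i}I(b_j)$, and let $t'$ be the set of the variables other than $t_i$. Each $u\in W(b)\subseteq W_\cG(b)$ has an expansion
$$
u=\sum_{a\in I'(b+w)}t'^{\,a}u_a,\qquad u_a\in H^0\big(\cG\vert_{\ell_i}(s)\big).
$$
If $u\ne0$, its {\sl order} is the lexicographically smallest $a$ with $u_a\ne0$. Let $\Sigma_a$ be the space of the coefficients $u_a$ of the elements of $\Sigma$ having no terms of smaller exponent. Then $\dim\Sigma=\sum_a\dim\Sigma_a$. We use the same notation for $\Sigma^+$.

Embedding $\cG/\cV$ as a subbundle of some $\cO_P(w')^{\oplus N'}$, we obtain a matrix of polynomials $\mu\colon\cG\to\cO_P(w')^{\oplus N'}$ of constant rank with kernel $\cV$. Let $u\in W(b)$ have order $a\in I'(b+w)\cap I'(b+w')$. The coefficient of $t'^{\,a}$ in $\mu u=0$ is $\mu\vert_{\ell_i}u_a$. It follows that
$$
\Sigma_a\subseteq H^0\big(\cV\vert_{\ell_i}(s)\big)=H^0\big(\cO_C(s)\big)
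$$
for these $a$. Let $\Omega$ be the set of such $a$ with $\Sigma_a\ne0$. There are $O(m^{n-2})$ exponents in $I'(b+w)\setminus I'(b+w')$, and the corresponding $\Sigma_a$ have bounded dimension. By \eqref{Dimensions}, the density of $\Omega$ in $I'(b+w)$ is thus at least $x-o(1)$.

Fix $w''$, independent of $m$, such that $\cV(w'')$ is generated by sections $z_1,\dots,z_M\in H^0\big(\cO_Z(w'')\big)$, and such that each morphism $\cV\to\cG(w'')$ extends to $\cG$. The multiplication by $z_k$ on $\cV$ is then the restriction of a matrix of polynomials $\cG\to\cG(w'')$.

Let $u\in\Sigma$ have order $a\in\Omega$. Let $f=(f_i,f')\in\bZ^n$ satisfy $0\le f_j\le e_j-w''$ for all $j$, and $a+f'\in I'(b+e+w)$. The element $t^fz_ku\in\Sigma^+$ has no terms of exponent smaller than $a+f'$, and its coefficient there is $t_i^{f_i}\,z_k\vert_C\,u_a$. For $m\gg0$ the sections $t_i^{f_i}z_k\vert_C$ span $H^0\big(\cO_C(e_i)\big)$. Since $C$ is integral and $u_a\ne0$, we deduce
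$$
\dim\Sigma^+_{a+f'}\ge h^0\big(\cO_C(e_i)\big)=de_i+\chi.
$$
Up to $O(m^{n-2})$ exceptions, the exponents $a+f'$ so obtained include all the points of $I'(b+w+e-w'')$ adjacent to $\Omega$. The function $x+\gamma x(1-x)$ is increasing on $[0,1]$. Hence Lemma \ref{lBox} (1), with $e-w''$ in place of $e$, and \eqref{Dimensions} prove Step 3.

Finally, assume $y<x$. Steps 1 and 2 give $x>1/(3d)$ and $y<1-1/(3d)$. Step 3 then gives $x<1-1/(4d)$ for $m\gg0$. Thus $x(1-x)$ is bounded away from $0$, and Step 3 yields $y>x$ for $m\gg0$, a contradiction.
\end{proof}

\section{Ulrich morphisms on Cohen--Macaulay varieties}
\label{sMorphism}
Let $X$ be a projective scheme over a field, $\cH$ an ample line bundle on $X$, and $Y\subseteq X$ a closed subscheme. Let $\pi\colon Y\to\p n$ be the finite morphism defined by $n+1$ sections of $\cH$ on $X$ without common zeros on $Y$. The pull--back of $\cH$ to $Z$ is $\cO_Z(1)$.

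\begin{definition}
\label{dMorphism}
An {\sl $m$--Ulrich morphism} for $(X,\cH,Y,\pi)$ is a morphism $\vartheta\colon\cA\to\cB$ between direct sums of line bundles of the form $\cO_Z(b)$ such that:
\begin{itemize}
\item the ranks of $\cA$ and $\cB$ are different;
\item $\vartheta\otimes\cO_Z(-im)$ induces isomorphisms on all cohomology groups, for $1\le i\le n$;
\item for some $w\ge1$, each entry of $\vartheta$ lies in the image of one of the maps
\begin{equation}
\label{Ambient}
H^0\big(X,\cH^w\big)\otimes H^0\big(\cO_P(e-w)\big)\longrightarrow H^0\big(\cO_Z(e)\big).
\end{equation}
\end{itemize}
\end{definition}

\begin{proposition}
\label{pMorphism}
Assume that the base field is algebraically closed, that $Y$ is a Cohen--Macaulay variety of dimension $n$, and that $\pi^{-1}(L)$ is integral.

Then there is an $m$--Ulrich morphism for each large enough $m$.
\end{proposition}
\begin{proof}
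The morphism $\pi$ is flat, so the results of Section \ref{sMultiplication} apply. For $1\le l\le n$ set $\varepsilon_{l,l}:=1/2$ and $\varepsilon_{l,j}:=\varepsilon$ if $j\ne l$. Consider the linear system
\begin{equation}
\label{System}
\sum_{l=1}^n\xi_l\prod_{j=1}^n\vert j-i+\varepsilon_{l,j}\vert=(i-1)!\,(n-i)!,\qquad1\le i\le n.
\end{equation}
For $\varepsilon=0$ its matrix is diagonal and invertible, and its solution is $(2,\dots,2)$. We fix $0<\varepsilon<1/2$ so small that the matrix is still invertible and the solution is still positive. We then fix $s$ as in Proposition \ref{pExpansion}, with $ds+\chi>0$.

Define $e^{(l)}\in\bZ^n$ by $e^{(l)}_l:=\lfloor m/2\rfloor$ and $e^{(l)}_j:=\lceil\varepsilon m\rceil$ for $j\ne l$, and consider the system
$$
\sum_{l=1}^n\lambda_l\dim W\big(b^{(i)}+e^{(l)}\big)=\dim W\big(b^{(i)}\big),\qquad1\le i\le n.
$$
Substitute $\lambda_l=(ds+\chi)\xi_l/(dm)$ and divide by $(ds+\chi)m^{n-1}$. By \eqref{Dimensions}, the resulting system converges to \eqref{System} as $m\to\infty$. Hence for $m\gg0$ there is a solution in positive rational numbers $\lambda_l$ with $\sum_l\lambda_l<1$. For $N$ sufficiently divisible let
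$$
\cA:=\cO_Z\big(b^{(0)}\big)^{\oplus N},\qquad\cB:=\bigoplus_{l=1}^n\cO_Z\big(b^{(0)}+e^{(l)}\big)^{\oplus N\lambda_l}.
$$
These bundles have different ranks.

Fix $1\le i\le n$. Since $b^{(0)}-im=b^{(i)}$, both $\cA(-im)$ and $\cB(-im)$ have cohomology only in degree $i-1$. By Proposition \ref{pExpansion} and the choice of the $\lambda_l$, the maps
$$
H^0\big(\cO_Z(e^{(l)})\big)\otimes W\big(b^{(i)}\big)\longrightarrow W\big(b^{(i)}+e^{(l)}\big)
$$
satisfy the hypotheses of Lemma \ref{lKing}. Thus the morphisms $\vartheta$ which induce an isomorphism $H^{i-1}\big(\cA(-im)\big)\to H^{i-1}\big(\cB(-im)\big)$ form a non--empty open subset of the vector space $\Hom(\cA,\cB)$. We choose $\vartheta$ in the intersection of these $n$ open subsets.

It remains to check the last condition. Fix $w$ so large that $H^0\big(X,\cH^w\big)$ surjects onto $H^0\big((\pi_*\cO_Y)(w)\big)$ and generates $(\pi_*\cO_Y)(w)$. Apply Lemma \ref{lConcentration} to the kernel of the surjection $H^0\big(X,\cH^w\big)\otimes\cO_P\to\cV(w)$. We find that \eqref{Ambient} is surjective when all the $e_j$ are large, hence for $e=e^{(l)}$ and $m\gg0$.
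\end{proof}

\begin{remark}
\label{rBertini}
The curve $\pi^{-1}(L)$ is cut out on $Y$ by $n-1$ of the sections defining $\pi$. By the Bertini theorem (see \cite[Corollaire I.6.11]{Jou}) it is integral for a general choice of the sections, provided that $\cH$ is very ample, or that $\cH$ is globally generated and the characteristic is $0$.
\end{remark}

\section{Ulrich sheaves on deformations\\ of multiple complete intersections}
\label{sDeformation}
In this section $R$ is a noetherian local domain, with maximal ideal $\fm$, residue field $\kappa$ and field of fractions $K$. We assume that it contains primitive roots of unity of orders $q_1,\dots,q_c$. We do not assume that the $q_j$ are invertible in $R$.

\begin{proposition}
\label{pLifting}
Let $\cX$ be a flat projective $R$--scheme with Cohen--Macaulay closed fibre $\cX_\kappa$. Let $\cH$ be an ample line bundle on $\cX$ such that $H^0\big(\cX,\cH^t\big)\to H^0\big(\cX_\kappa,\cH^t\big)$ is surjective for each $t\ge1$. For $1\le j\le c$, let $\cL_j$ be a line bundle on $\cX$, let $g_j\in H^0(\cL_j)$, and let $F_j\in H^0\big(\cL_j^{q_j}\big)$ be close to $g_j^{q_j}$. Set
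$$
Y_0:=\{\ \overline g_1=\dots=\overline g_c=0\ \}\subseteq\cX_\kappa,\qquad\cY:=\{\ F_1=\dots=F_c=0\ \}\subseteq\cX.
$$
Assume that $Y_0$ is non--empty of pure codimension $c$, and that there is an $m$--Ulrich morphism $\vartheta_0$ for $(\cX_\kappa,\cH,Y_0,\pi_0)$, for some $\pi_0\colon Y_0\to\bP^n_\kappa$.

Then there is a non--zero $\cC\in D^b(\cY_K)$ with $R\Gamma\big(\cC\otimes\cH^{-im}\big)=0$ for $1\le i\le n$.
\end{proposition}
\begin{proof}
Lemma \ref{lClifford} gives a matrix $\alpha_j$ for each $F_j$. We let these matrices act on the separate factors of a tensor product. They then have the same size $r$, they commute, and their reductions are simultaneously triangular. Consider their Koszul complex, whose terms are
$$
\bigwedge^k\Big(\bigoplus_j\cL_j^{-1}\Big)\otimes\cO_\cX^{\oplus r},
$$
and let $\cE$ be its homology in degree $0$.

The restriction of this complex to $\cX_\kappa$ has a filtration whose quotients are isomorphic to the Koszul complex of the regular sequence $\overline g_1,\dots,\overline g_c$. Hence it is a resolution of $\cE_\kappa$, and $\cE_\kappa$ has a filtration with $r$ quotients isomorphic to $\cO_{Y_0}$. Each closed point of $\cX$ lies on $\cX_\kappa$, so the local criterion of flatness implies that $\cE$ is flat over $R$. In particular $\cE_K\ne0$. Since $\alpha_j^{q_j}=F_j\cdot\mathrm{Id}$, the sheaf $\cE$ is an $\cO_\cY$--module.

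Lift to $\cX$ the sections defining $\pi_0$. The scheme $\cY$ is proper over $R$, and its closed fibre has the same support as $Y_0$. Hence the lifts have no common zeros on $\cY$, and they define a finite morphism $\cY\to\bP^n_R$. Let $\cZ:=\cY\times_{\bP^n_R}P_R$, and let $\rho\colon\cZ\to\cY$ be the projection, which is finite and flat. The last condition in Definition \ref{dMorphism} allows us to extend $\vartheta_0$ to a morphism $\vartheta$ between the corresponding sums of line bundles on $\cZ$. We view $\vartheta\otimes\rho^*\cE$ as a complex $\cF$ with two terms.

The terms of $\cF$ are flat over $R$, hence $R\Gamma\big(\cF(-im)\big)$ is a perfect complex of $R$--modules whose formation commutes with base change. The complex $\cF_\kappa$ has a filtration whose quotients are copies of $\vartheta_0$. Thus $R\Gamma\big(\cF_\kappa(-im)\big)=0$ for $1\le i\le n$, and the Nakayama lemma gives $R\Gamma\big(\cF(-im)\big)=0$.

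The two terms of $\cF_K$ have different lengths at a generic point of their support. Therefore $\cC:=\rho_*\cF_K$ is non--zero, and it has the required vanishings.
\end{proof}

\medbreak
\noindent{\it Proof of Theorem \ref{tGeneral}.}
Let $Y_0$ be the complete intersection of general divisors in $\vert\cL_1\vert,\dots,\vert\cL_c\vert$. It is a Cohen--Macaulay variety, of dimension $n$ say. By Remark \ref{rBertini} and Proposition \ref{pMorphism}, there are $\pi_0$ and $m_0$ such that $(X,\cO_X(h),Y_0,\pi_0)$ has an $m$--Ulrich morphism for each $m\ge m_0$. The $q_j$ play no role in the choice of $m_0$.

Given the $q_j$, let $M\ge\max_jh^0\big(\cL_j^{q_j}\big)$. Let $S$ be the affine space which parameterizes, for all $j$, the sections of $\cL_j$ appearing on the right--hand side of \eqref{Close} with $q=q_j$. That formula defines a morphism $S\to\prod_jH^0\big(\cL_j^{q_j}\big)$, which is surjective by the hypothesis on the section rings. Let $R$ be the local ring of $S$ at the point where the sections $g_j$ are the equations of $Y_0$ and all the other sections vanish.

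Proposition \ref{pLifting} applies to $X\times\Spec(R)$ and to the universal sections. By Lemma \ref{lComplex}, the generic fibre of the universal complete intersection over $S$ carries a non--zero sheaf whose direct image is trivial, under a finite morphism to $\p n$ defined by sections of $\cO_X(mh)$. The sheaf, the morphism and the trivialization extend over a non--empty open subset of $S$. The image of this subset contains a non--empty open subset of $\prod_jH^0\big(\cL_j^{q_j}\big)$.
\qed
\medbreak

\section{Ulrich sheaves on complete intersections\\ in toric bundles over abelian varieties}
\label{sAbelian}
Line bundles on abelian schemes are always rigidified along the zero section. Isomorphisms between them are then unique, so that the identifications below are compatible with each other. We refer to \cite{Mu1} for the standard facts on abelian varieties.

Let $q$ be an odd positive integer. For a line bundle $\cN$ on an abelian scheme we set
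$$
\cN^\flat:=\cN^{(q+1)/2}\otimes[-1]^*\cN^{(q-1)/2}.
$$
This operation commutes with tensor products and with pull--backs by homomorphisms. On each fibre $\cN^\flat$ is algebraically equivalent to $\cN^q$, and the theorem of the cube gives
\begin{equation}
\label{Cube}
[q]^*\cN\cong(\cN^\flat)^q.
\end{equation}

\begin{lemma}
\label{lVerschiebung}
Let $A$ be an abelian variety over a subfield $\bF$ of $\bF_q$, with $q$ odd. Let $\mathrm{Fr}$ be the $q$--th power Frobenius endomorphism of $A$, and let $V$ be the Verschiebung, so that $\mathrm{Fr}\circ V=[q]$. Then the following assertions hold.
\begin{enumerate}
\item $V^*\cN\cong\cN^\flat$ for each line bundle $\cN$ on $A$.
\item $[q]^*s=(V^*s)^q$ for each $s\in H^0(\cN)$.
\item $V_*\cO_A$ has a filtration whose quotients are isomorphic to $\cO_A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that the isogeny dual to $V$ is the Frobenius endomorphism of the dual abelian variety.

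We have $\mathrm{Fr}^*\cN\cong\cN^q$, hence $(V^*\cN)^q\cong[q]^*\cN$. By \eqref{Cube}, the class $\tau(\cN)$ of $V^*\cN\otimes(\cN^\flat)^{-1}$ is killed by $q$, so it lies in $\Pic^0(A)$. The map $\tau$ is additive. If $\cN$ is symmetric, then $\tau(\cN)$ is symmetric, hence it is also killed by $2$, hence it is trivial. If $\cN\in\Pic^0(A)$, then $\cN^\flat\cong\cN$, and $V^*\cN\cong\cN$ because $\cN$ is an $\bF$--rational point of the dual variety. The square of any line bundle is a product of bundles of these two kinds. Since $q$ is odd, assertion (1) follows.

Assertion (2) follows from $\mathrm{Fr}^*s=s^q$.

The Cartier dual of $\ker(V)$ is the kernel of a Frobenius endomorphism. Its coordinate ring is therefore local, with residue field $\bF$. The representations of $\ker(V)$ are the modules over this ring, so the regular one is an iterated extension of trivial ones. The bundle associated to it by the torsor $V\colon A\to A$ is $V_*\cO_A$, which proves assertion (3).
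\end{proof}

We now describe toric bundles explicitly. Let $\mathsf M$ be the character lattice of the torus $G$ of $T$. A principal $G$--bundle on $A$ is the same as a family $\cP=(\cP_u)_{u\in\mathsf M}$ of line bundles with $\cP_u\otimes\cP_{u'}\cong\cP_{u+u'}$. The associated toric bundle $X=X(\cP)$ is obtained by gluing the relative spectra over $A$ of the algebras $\bigoplus_{u\in\omega^\vee\cap\mathsf M}\cP_u\,x^u$, where $\omega$ runs over the cones of the fan of $T$. It is Zariski locally trivial over $A$, hence it is normal and Cohen--Macaulay.

An invariant Cartier divisor $D$ on $T$, with polytope $\Pi_D$, induces a Cartier divisor on $X$. Twisting the associated line bundle by the pull--back of a line bundle $\cN$ on $A$, we obtain a line bundle $\cL(D,\cN)$ with
\begin{equation}
\label{Sections}
H^0\big(X,\cL(D,\cN)\big)=\bigoplus_{u\in\Pi_D\cap\mathsf M}H^0\big(A,\cN\otimes\cP_u\big)\,x^u.
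\end{equation}
Each line bundle on $X$ has this form, as one sees by restricting it to the generic fibre over $A$. If $\cL(D,\cN)$ is ample, then so are all the $\cN\otimes\cP_u$ in \eqref{Sections}. Indeed, for the vertices $u$ of $\Pi_D$ they are the restrictions of $\cL(D,\cN)$ to the $G$--invariant sections of $X\to A$, and the ample cone is convex. The construction of $X(\cP)$ and $\cL(D,\cN)$, and equality \eqref{Sections}, make sense over any base ring.

\medbreak
\noindent{\it Proof of Theorem \ref{tMain}.}
Write $\cO_X(h)=\cL(D_0,\cN_0)$, and let
$$
f_j=\sum_us_{j,u}\,x^u\in H^0\big(\cL(D_j,\cN_j)\big),\qquad1\le j\le c,
$$
be the equations of $Y$. Each effective divisor on $A$ is the pull--back of an ample divisor on a quotient abelian variety, possibly a point. Thus each non--zero $s_{j,u}$ is the pull--back of a section of an ample line bundle on a quotient $A_{j,u}$ of $A$.

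{\it Step 1: reduction to a finite field.} All these data are defined over a finitely generated subring $\Lambda\subseteq\field$ containing $1/6$. After localizing $\Lambda$, we can assume that $A$ and the $A_{j,u}$ are abelian schemes, that the ample line bundles above are relatively ample, and that the fibres of $Y$ are geometrically integral of dimension $n$. Fix a maximal ideal of $\Lambda$. Its residue field $\bF$ is finite, of characteristic $p\ge5$, and $Y_{\overline\bF}$ is a Cohen--Macaulay variety.

Let $l$ be a power of $p$ such that $\cO_X(lh)$ is very ample on $X_{\overline\bF}$. By Remark \ref{rBertini} and Proposition \ref{pMorphism} there is $\pi$ such that $(X_{\overline\bF},\cO_X(lh),Y_{\overline\bF},\pi)$ has an $m$--Ulrich morphism $\vartheta$ for each $m\gg0$. We choose $m$ in such a way that
$$
q:=lm
$$
is a power of the cardinality of $\bF$. Both $\pi$ and $\vartheta$, together with the sections on $X_{\overline\bF}$ which they involve, are defined over a finite extension of $\bF$. Adjoin suitable roots of unity to $\Lambda$ and localize. We obtain a noetherian local domain $R\subseteq\field$ lying over the chosen maximal ideal, which contains a primitive $q$--th root of unity, and whose residue field $\kappa$ contains that extension.

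{\it Step 2: a finite cover of $X_R$.} Let $\cX:=X(\cP^\flat)$ be the toric bundle over $A_R$ associated to the family $(\cP_u^\flat)$. On $\cX$ we consider the line bundles $\cL_j:=\cL(D_j,\cN_j^\flat)$ for $0\le j\le c$. By \eqref{Cube} we have $[q]^*\cP_u\cong\cP^\flat_{qu}$. Hence the rule
$$
\psi^*(s\,x^u):=[q]^*s\cdot x^{qu}
$$
defines a finite morphism $\psi\colon\cX\to X_R$ lying over $[q]$, and $\psi^*\cL(D_j,\cN_j)\cong\cL_j^q$. In particular $\cH:=\cL_0^l$ is ample and
\begin{equation}
\label{Polarization}
\cH^m\cong\psi^*\cO_X(h).
\end{equation}
Ample line bundles on abelian varieties have no higher cohomology. By \eqref{Sections}, all the sections of the positive powers of $\cH$ on $\cX_\kappa$ therefore lift to $\cX$.

Lemma \ref{lVerschiebung} (1) identifies $\cX_\kappa$ with the pull--back of $X_\kappa\to A_\kappa$ by $V$. The projection $v\colon\cX_\kappa\to X_\kappa$ is finite and flat, and $v^*\cL(D_j,\cN_j)$ is the restriction of $\cL_j$ to $\cX_\kappa$.

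{\it Step 3: the equations of $\psi^{-1}(Y_R)$.} We claim that there are $g_j\in H^0(\cL_j)$ such that $\overline g_j=v^*\overline f_j$ and $F_j:=\psi^*f_j$ is close to $g_j^q$.

Let $s$ be one of the non--zero $s_{j,u}$, viewed as a section of an ample line bundle $\cN$ on $A_{j,u}$. The bundle $\cN^\flat$ is ample, so its sections and those of its powers commute with base change. Hence $V^*\overline s$ lifts to some $s^\flat\in H^0(\cN^\flat)$. Since $\overline s$ is defined over $\bF$, Lemma \ref{lVerschiebung} (2) yields
$$
[q]^*s-(s^\flat)^q\in\fm H^0\big((\cN^\flat)^q\big).
$$
Over $\overline\bF$ the bundle $\cN^\flat$ is the $q$--th power of an ample line bundle, and $q\ge4$. Its section ring is thus generated in degree $1$ (see \cite{Mu2}). By the Nakayama lemma, $H^0\big((\cN^\flat)^q\big)$ is generated over $R$ by products of $q$ sections of $\cN^\flat$. It follows that $[q]^*s$ is close to $(s^\flat)^q$. We pull this relation back to $A_R$, recalling that $[q]$ and $V$ commute with homomorphisms.

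Set $z_u:=s_{j,u}^\flat\,x^u\in H^0(\cL_j)$ and $g_j:=\sum_uz_u$. Then $\overline g_j=v^*\overline f_j$. By the above, $F_j-\sum_uz_u^q$ is a linear combination, with coefficients in $\fm$, of products of $q$ sections of $\cL_j$. The same is true for $g_j^q-\sum_uz_u^q$, because the relevant multinomial coefficients are divisible by $p\in\fm$. The claim is proved.

{\it Step 4: conclusion.} The zero scheme of the $\overline g_j$ is $Y_0:=v^{-1}(Y_\kappa)$, which has pure codimension $c$. Let $\pi_0:=\pi\circ v\vert_{Y_0}$, and let $\vartheta_0$ be the pull--back of $\vartheta$ to $Y_0\times_{\p n}P$.

By Lemma \ref{lVerschiebung} (3) and base change, $v_*\cO_{Y_0}$ has a filtration whose quotients are isomorphic to $\cO_{Y_\kappa}$. By the projection formula, the direct image of $\vartheta_0$ on $Y_\kappa\times_{\p n}P$ has a filtration whose quotients are copies of $\vartheta$. Moreover, the entries of $\vartheta_0$ come from $\cX_\kappa$, because those of $\vartheta$ come from $X_\kappa$. Therefore $\vartheta_0$ is an $m$--Ulrich morphism for $(\cX_\kappa,\cH,Y_0,\pi_0)$.

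We can now apply Proposition \ref{pLifting} with $q_1=\dots=q_c=q$ and $\cY=\psi^{-1}(Y_R)$. Extending the scalars from $K$ to $\field$, we obtain a non--zero $\cC\in D^b(\psi^{-1}(Y))$ such that $R\Gamma\big(\cC\otimes\cH^{-im}\big)=0$ for $1\le i\le n$. Since $\psi$ is finite, $\psi_*\cC$ is a non--zero object of $D^b(Y)$. By \eqref{Polarization} it satisfies $R\Gamma\big((\psi_*\cC)(-ih)\big)=0$ for $1\le i\le n$. Lemma \ref{lComplex} completes the proof.
\qed
\medbreak

\section{Instanton sheaves and examples}
\label{sInstanton}
\noindent{\it Proof of Corollary \ref{cInstanton}.}
Let $\pi\colon Y\to\p n$ be finite with $\pi^*\cO_{\p n}(1)\cong\cO_Y(h)$. Theorem \ref{tMain} gives a sheaf $\cE$ with $\pi_*\cE\cong\cO_{\p n}^{\oplus r}$ and $r\ge1$. For each vector bundle $\cF$ on $\p n$ we have $\pi_*(\cE\otimes\pi^*\cF)\cong\cF^{\oplus r}$. By \cite[Theorem 1.4]{A--C}, it suffices to exhibit instanton bundles on $\p n$ with any given defect and quantum number. Taking direct sums, we are reduced to the quantum numbers $0$ and $1$.

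We use \cite[Proposition 3.2]{A--C}. For $\delta=0$ we take $\cO_{\p n}$ and $\Omega^1_{\p n}(1)\oplus\Omega^1_{\p n}(1)^\vee$. For $\delta=1$ we take $\cO_{\p n}\oplus\cO_{\p n}(-1)$, and either $\Omega^1_{\p n}(1)\oplus\Omega^{n-1}_{\p n}(n-1)$ if $n\ge3$, or $\Omega^1_{\p2}(1)$ if $n=2$.
\qed
\medbreak

\begin{remark}
Let $Y$, $h$ and $\cE$ be as above. Then $\bigoplus_tH^0\big(\cE(th)\big)$ is a finitely generated maximal Cohen--Macaulay module over the section ring of $\cO_Y(h)$. Section rings need not have such modules in characteristic zero (see \cite{An2}). If $\cO_Y(h)$ is very ample, then a power of the Chow form of $Y$ is the determinant of a matrix of linear forms in the Pl\"ucker coordinates, by \cite[Theorem 0.3]{E--S--W}.
\end{remark}

\begin{example}
Let $A$ be an abelian variety with an ample and globally generated line bundle $\cO_A(h)$. Theorem \ref{tMain} applies to every prime divisor of positive dimension in $A$, whatever its class and its singularities. For instance, it applies to the theta divisor $\Theta$ of an indecomposable principally polarized abelian variety of dimension at least $2$, with $h=a\Theta$ and $a\ge2$. It also applies to the complete intersections with ample cotangent bundle studied by Debarre in \cite{De}.
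\end{example}

\begin{example}
If $\cN_0,\dots,\cN_a$ are line bundles on $A$, then $\bP(\cN_0\oplus\dots\oplus\cN_a)$ is a toric bundle over $A$. Its integral complete intersections include the integral simple cyclic covers of $A$, and many fibrations over $A$ in quadrics or in curves of genus one. When $A$ is a point we obtain the integral complete intersections in projective toric varieties, such as the Calabi--Yau complete intersections in products of projective spaces.
\end{example}

\begin{remark}
The complete intersection hypothesis in Theorem \ref{tMain} cannot be dropped, even for smooth $Y\subseteq\p N$, because of \cite{An1,Lo}. Thus the polarized varieties constructed there are not complete intersections in any toric bundle over an abelian variety to which their polarization extends as an ample line bundle.

The ranks produced by our proof are very large, and we make no claim on the minimal ones. Nor does the method apply to polarizations of $Y$ which are not restrictions of ample line bundles on $X$. In particular, it leaves open whether every Fano or Calabi--Yau manifold carries Ulrich bundles in each of its embeddings.
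\end{remark}

\begin{thebibliography}{44}

\bibitem{AC--K}
L. \'Alvarez-C\'onsul, A. King: {\em A functorial construction of moduli of sheaves}. Invent. Math. \textbf{168} (2007), 613--666.

\bibitem{An1}
C. Anghel: {\em Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}. arXiv:2609.02718.

\bibitem{An2}
C. Anghel: {\em Polarized varieties without arithmetically Cohen--Macaulay bundles and section rings without graded maximal Cohen--Macaulay modules in characteristic zero}. arXiv:2609.15589.

\bibitem{A--C}
V. Antonelli, G. Casnati: {\em Instanton sheaves on projective schemes}. arXiv:2205.04767.

\bibitem{B--H}
J. Backelin, J. Herzog: {\em On Ulrich--modules over hypersurface rings}. In \lq Commutative algebra (Berkeley, 1987)\rq, Math. Sci. Res. Inst. Publ. 15, Springer (1989), 63--68.

\bibitem{Bea}
A. Beauville: {\em Ulrich bundles on abelian surfaces}. Proc. Amer. Math. Soc. \textbf{144} (2016), 4609--4611.

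\bibitem{B--M}
D. Bhattacharya, F. Malaspina: {\em Ulrich bundles on smooth toric threefolds with Picard number $2$}. arXiv:2603.09664.

\bibitem{C--H}
I. Coskun, J. Huizenga: {\em Brill--Noether problems, Ulrich bundles and the cohomology of moduli spaces of sheaves}. Mat. Contemp. \textbf{47} (2020), 21--72.

\bibitem{De}
O. Debarre: {\em Varieties with ample cotangent bundle}. Compos. Math. \textbf{141} (2005), 1445--1459.

\bibitem{D--W}
H. Derksen, J. Weyman: {\em Semi--invariants of quivers and saturation for Littlewood--Richardson coefficients}. J. Amer. Math. Soc. \textbf{13} (2000), 467--479.

\bibitem{D--Z}
M. Domokos, A.N. Zubkov: {\em Semi--invariants of quivers as determinants}. Transform. Groups \textbf{6} (2001), 9--24.

\bibitem{E--S}
D. Eisenbud, F.O. Schreyer: {\em Betti numbers of graded modules and cohomology of vector bundles}. J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

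\bibitem{E--S--W}
D. Eisenbud, F.O. Schreyer, J. Weyman: {\em Resultants and Chow forms via exterior syzygies}. J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem{G--L}
O. Genc, A.F. Lopez: {\em On the existence of polarized varieties without weakly Ulrich bundles, ordinary instantons with bounded quantum number and supernatural bundles with bounded roots}. arXiv:2610.36231.

\bibitem{H--U--B}
J. Herzog, B. Ulrich, J. Backelin: {\em Linear maximal Cohen--Macaulay modules over strict complete intersections}. J. Pure Appl. Algebra \textbf{71} (1991), 187--202.

\bibitem{I--M--W}
S.B. Iyengar, L. Ma, M.E. Walker: {\em Multiplicities and Betti numbers in local algebra via lim Ulrich points}. Algebra Number Theory \textbf{16} (2022), 1213--1257.

\bibitem{Jou}
J.P. Jouanolou: {\em Th\'eor\`emes de Bertini et applications}. Progress in Mathematics 42, Birkh\"auser (1983).

\bibitem{Ki}
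A.D. King: {\em Moduli of representations of finite dimensional algebras}. Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{Lo}
A.F. Lopez: {\em On the existence of smooth varieties of any dimension carrying no Ulrich bundles for some very ample line bundle}. arXiv:2609.06678.

\bibitem{Ma}
L. Ma: {\em Lim Ulrich sequences and Lech's conjecture}. Invent. Math. \textbf{231} (2023), 407--429.

\bibitem{Mu1}
D. Mumford: {\em Abelian varieties}. Oxford U.P. (1970).

\bibitem{Mu2}
D. Mumford: {\em Varieties defined by quadratic equations}. In \lq Questions on algebraic varieties (C.I.M.E., Varenna, 1969)\rq, Cremonese (1970), 29--100.

\bibitem{Pi}
J. Pine: {\em Existence of Ulrich bundles on polarized surfaces and weakly Ulrich bundles on polarized varieties in positive characteristic}. arXiv:2610.28456.

\end{thebibliography}
\end{document}
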